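\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cZ{\mathcal{Z}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\Hs{\textup{(H1$^*$)}}

\title{A Short Proof of the Coupling Lemma for 1-d Expanding Maps,\\ with a Correction of Its Expansion Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Zhang and Zhang stated a coupling lemma for expanding interval maps with countably many branches, assuming one-step expansion at a scale $q\in(0,1]$, a dynamically H\"older log Jacobian, and eventual covering of a magnet. We show that the statement is false for every $q<1$: there are maps satisfying all three assumptions whose orbits almost surely converge to a point.

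We repair the expansion condition by replacing a mean of the inverse derivative with its supremum, and give a short, self-contained proof of the corrected lemma. It applies to every map for which the growth lemma of the original paper is valid. In particular, no additional hypothesis is needed if $q=1$, if the map is piecewise affine, or if the log Jacobian is uniformly H\"older on the branches. The proof uses one convex set of densities and one subtraction. It also gives the invariant density as an explicit series, from which its regularity and the decay of correlations for unbounded observables follow.
\end{abstract}

\tableofcontents

\section{Introduction}

To couple two measures is to match portions of them that have the same future, and then to estimate the mass that remains unmatched. In dynamics the method goes back to Young \cite{Y}. Its formulation in terms of standard pairs is due to Chernov and Dolgopyat (see \cite{CD}), and Chernov and Zhang \cite{CZ} combined it with a one-step expansion condition at a scale $q\le1$. For expanding Markov maps there are short coupling proofs by Zweim\"uller \cite{Z} and by Korepanov, Kosloff and Melbourne \cite{KKM}. Eslami \cite{E} treated non-Markov maps under a complexity condition at scale $1$.

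This paper concerns the main result of Chen, Zhang and Zhang \cite[Theorem~1]{CZZ}, a coupling lemma for interval maps that need not be Markov, have big images, or have summable inverse Jacobian. That theorem cannot be proved in its stated generality, because Assumptions (H1)--(H3) of \cite{CZZ} do not imply it. They do not even imply the existence of an absolutely continuous invariant probability measure (Theorem~\ref{thm:counter}). The gap is in the growth lemma, whose proof disregards distortion.

We therefore replace (H1) by a condition \Hs{} that accounts for distortion, and prove the coupling lemma under \Hs, (H2) and (H3) (Theorem~\ref{thm:coupling}). Magnets, standard families and scales are as general as in \cite{CZZ}. The new condition holds whenever the conclusion of the growth lemma of \cite{CZZ} does, and it follows from (H1) in the usual settings, which include all the concrete maps considered there (Theorem~\ref{thm:compare}).

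The proof has two ingredients. First, we do not normalize densities, and we assign to a density $\rho$ on an interval $W$ the weight $|W|^{1-q}\sup\rho$. This weight does not increase when $\rho$ is restricted or lowered, so cutting and splitting need no estimates of their own. Second, we iterate before subtracting, for long enough to pay for the subtraction in advance. We obtain a convex set $\cK$ of probability densities with
\begin{equation}\label{eq:key}
\cL^N\cK\subset\Theta u+(1-\Theta)\cK,
\end{equation}
where $\cL$ is the transfer operator and $u$ is the uniform density on the magnet. Iterating \eqref{eq:key} gives the coupling lemma. The recovery stages of the algorithms in \cite{CZZ,E} are not needed, nor is the calculus of cut families, split families and covering ratios in \cite{CZZ}. The invariant density belongs to $\cK$ by construction, which removes the Hofbauer tower and the Pesin--Sinai decomposition from the proof of its regularity.

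Several of the ideas are borrowed. The closest argument is \cite[Section~3]{KKM}, where a constant is repeatedly subtracted from a log-H\"older density under a full-branch map; \eqref{eq:key} extends that step to the present setting. Combining a drift inequality with a minorization is the scheme of Harris' theorem \cite{HM}, and our pull-back of the coupled mass is a form of Nummelin's splitting \cite{N}. Covering the magnet from a finite grid is taken from \cite{CZZ}. Sums of the kind in \Hs{} occur in growth lemmas for billiards \cite{DZ}, and weighted decompositions of densities occur in \cite{AS}. No result from these works is used without proof.

Section~\ref{sec:results} contains the assumptions and statements. The entire proof of the coupling lemma is in Sections~\ref{sec:estimates} and~\ref{sec:coupling}. Section~\ref{sec:acip} derives its consequences. Section~\ref{sec:examples} compares the two expansion conditions and gives the counterexample.

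\section{Assumptions and Main Results}\label{sec:results}

Write $m$ for Lebesgue measure on $M=[0,1]$. For an interval $W$ of positive length $|W|$, let $m_W$ be normalized Lebesgue measure on $W$. Let $T\colon M\to M$ be strictly monotone and $C^1$ on the interior of each element (\emph{branch}) of a countable partition $\xi_1$ of $M$ into intervals.

Put $\xi_n=\bigvee_{j<n}T^{-j}\xi_1$, and let $W/\xi_n$ be the set of nondegenerate intersections of $W$ with elements of $\xi_n$. The intervals $T^nV$, $V\in W/\xi_n$, are the \emph{components} of $T^nW$. The \emph{separation time} $s(x,y)$ is the least $n\ge1$ for which $x$ and $y$ lie in different elements of $\xi_n$. Countable sets, such as the set of endpoints of all these partitions, are ignored throughout.

\subsection{Assumptions}

For a \emph{scale} $q\in(0,1]$, define
\begin{align*}
\sigma_n(W)&=\sum_{V\in W/\xi_n}\Big(\frac{|W|}{|T^nV|}\Big)^{q}\frac{|V|}{|W|}
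=\sum_{V\in W/\xi_n}\Big(\frac{|T^nV|}{|W|}\Big)^{1-q}\frac{|V|}{|T^nV|},\\
\sigma_n^*(W)&=\sum_{V\in W/\xi_n}\Big(\frac{|T^nV|}{|W|}\Big)^{1-q}\sup_V\frac1{|(T^n)'|}.
\end{align*}
The assumptions of \cite{CZZ} are the following.

\medskip\noindent\textbf{(H1) One-step expansion at scale $q$.} There are $\delta,\theta\in(0,1)$ such that $\sigma_1(W)\le\theta$ whenever $|W|<\delta$.

\medskip\noindent\textbf{(H2) Regularity of the Jacobian.} There are $C_J>0$ and $\gamma_J\in(0,1)$ such that, for $x,y$ in the same branch,
\[
\big|\log|T'(x)|-\log|T'(y)|\big|\le C_J\gamma_J^{s(x,y)}.
\]

\noindent\textbf{(H3) Eventual covering.} There is an interval $U$, called a \emph{magnet}, such that for each interval $W$ and all sufficiently large $n$, some component of $T^nW$ contains $U$.

\medskip\noindent In place of (H1) we use the next condition.

\medskip\noindent\textbf{(H1$^*$) Expansion at scale $q$.} There are $p\ge1$ and $\delta,\theta\in(0,1)$ such that $\sigma_p^*(W)\le\theta$ whenever $|W|<\delta$.

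\medskip\noindent For a map that is affine on each branch, \Hs{} with $p=1$ is exactly (H1).

\subsection{Standard pairs and standard families}

Fix $\gamma\in[\gamma_J,1)$, put $B=C_J\gamma/(1-\gamma)$, and fix $A\ge\max\{1,2B\}$. The constant $A$ is called $C_{\mathbf r}$ in \cite{CZZ}.

\begin{definition}
A function $\rho$ is \emph{$a$-regular on $W$} if it is positive on $W$, vanishes elsewhere, and
\[
|\log\rho(x)-\log\rho(y)|\le a\gamma^{s(x,y)}\qquad(x,y\in W).
\]
A \emph{standard pair} $(W,\nu)$ is an interval with a probability measure whose density is $A$-regular on it. A \emph{standard family} is a countable convex combination $\cG=\sum_\alpha\lambda_\alpha(W_\alpha,\nu_\alpha)$ of standard pairs. We set
\[
\nu_\cG=\sum_\alpha\lambda_\alpha\nu_\alpha,\qquad
\cZ(\cG)=\sum_\alpha\lambda_\alpha|W_\alpha|^{-q},
\]
and call $\cG$ \emph{proper} if $\cZ(\cG)\le C_{\mathbf p}$. Here $C_{\mathbf p}\ge1$ is an arbitrary fixed constant.
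\end{definition}

\subsection{Statement of results}

\subsubsection{Coupling lemma}

\begin{theorem}\label{thm:coupling}
Assume \Hs{} at scale $q$, \textup{(H2)} and \textup{(H3)}. For every magnet $U$ there are $N\ge1$ and $\Theta\in(0,1)$ with the following property. For each proper standard family $\cG$ there are non-negative measures $\nu_n$ with $\nu_\cG=\sum_{n\ge1}\nu_n$ and:
\begin{itemize}
\item[(1)] \textbf{Coupling:} $\nu_n=0$ unless $N$ divides $n$, and
\[
T^{kN}_*\nu_{kN}=\Theta(1-\Theta)^{k-1}m_U\qquad(k\ge1).
\]
\item[(2)] \textbf{Exponential tail:} $\sum_{j>n}\nu_j(M)=(1-\Theta)^{\lfloor n/N\rfloor}$ for all $n\ge0$.
\end{itemize}
\end{theorem}

\begin{remark}
The statement printed in \cite{CZZ} omits the factor $(1-\Theta)^{k-1}$ and the integer part. These are misprints: without the factor the total mass would be infinite, and the construction in \cite[Section~4.1]{CZZ} aims at the form above.
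\end{remark}

\subsubsection{Invariant measure and decay of correlations}

For a function $\varphi$ vanishing off $W$, put
\[
\|\varphi\|_{W}=\sup|\varphi|+\sup_{x\ne y\in W}\frac{|\varphi(x)-\varphi(y)|}{\gamma^{s(x,y)}}.
\]
As in \cite{CZZ}, a \emph{dynamically H\"older series of power $t$} is a countable sum $\varphi=\sum_\alpha\varphi_\alpha$, with $\varphi_\alpha$ vanishing off an interval $W_\alpha$, for which $\|\varphi\|_{(t)}:=\sum_\alpha|W_\alpha|^t\|\varphi_\alpha\|_{W_\alpha}$ is finite. It may be unbounded when $t>0$. The next result is the counterpart of Theorems 2--5 of \cite{CZZ}. We do not revisit their invariance principle.

\begin{theorem}\label{thm:acip}
Under the assumptions of Theorem~\ref{thm:coupling}, $T$ has a unique absolutely continuous invariant probability measure $\mu=h\,m$. Moreover:
\begin{itemize}
\item[(1)] For every standard family $\cG$,
\[
\|T^n_*\nu_\cG-\mu\|_{TV}\le4e^A\cZ(\cG)(1-\Theta)^{\lfloor n/N\rfloor}.
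\]
For proper $\cG,\cG'$ we have $\|T^n_*\nu_\cG-T^n_*\nu_{\cG'}\|_{TV}\le2(1-\Theta)^{\lfloor n/N\rfloor}$.
\item[(2)] The density $h$ is a dynamically H\"older series of power $1-q$.
\item[(3)] For $t\in[0,q)$ there are $C_t>0$ and $\vartheta_t\in(0,1)$ such that, for every series $\varphi$ of power $t$ and every $\psi\in L^\infty(m)$,
\[
\Big|\int\varphi\cdot\psi\circ T^n\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\Big|\le C_t\vartheta_t^n\|\varphi\|_{(t)}\|\psi\|_\infty.
\]
\end{itemize}
\end{theorem}

\subsubsection{The two expansion conditions}

\begin{theorem}\label{thm:compare}
Assume \textup{(H2)}. Each of the following implies \Hs{} at scale $q$.
\begin{itemize}
\item[(a)] \textup{(H1)} holds at scale $q$, and the oscillation of $\log|T'|$ on subintervals $V$ of branches tends to $0$ uniformly as $|V|\to0$.
\item[(b)] \textup{(H1)} holds at some scale, and $\sum_{V\in\xi_1}\sup_V1/|T'|<\infty$. Both conditions are met if \textup{(H1)} holds at scale $1$.
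\item[(c)] There are $C>0$ and $\vartheta\in(0,1)$ such that, for infinitely many $n$,
\begin{equation}\label{eq:theirs}
\sigma_n(W)\le C(\vartheta^n+|W|^q)\quad\text{for all intervals }W.
\end{equation}
\item[(d)] \Hs{} holds at some scale larger than $q$.
\end{itemize}
Conversely, \Hs{} at scale $q$ implies \textup{(c)}.
\end{theorem}

The $n$-th iterate of the pair $(W,m_W)$ has $\cZ$-value $|W|^{-q}\sigma_n(W)$, so the growth lemma \cite[Lemma~3.5]{CZZ} asserts a bound of the form \eqref{eq:theirs}. Thus Theorem~\ref{thm:coupling} covers every map for which that lemma is true. In cases (a) and (b) it applies at every scale $q_0$ admitted in \cite{CZZ}, since (H1) passes to smaller scales by Jensen's inequality. In general, however, (H1) is not enough.

\begin{theorem}\label{thm:counter}
For each $q\in(0,1)$ there is a map, polynomial on every branch, which satisfies \textup{(H1)} at scale $q$, \textup{(H2)}, and \textup{(H3)} with $U=(0,1)$, and for which $T^nx\to0$ for $m$-almost every $x$.

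This map has no absolutely continuous invariant probability measure. Also, $m$ has no decomposition $m=\sum_{n\ge1}\nu_n$ into non-negative measures with each $T^n_*\nu_n$ a multiple of $m_U$. Hence Theorems 1 and 3 of \cite{CZZ} fail for it.
\end{theorem}

\section{Quantitative Estimates on Standard Families}\label{sec:estimates}

Let $\cL f(y)=\sum_{Tx=y}f(x)/|T'(x)|$, the density of $T_*(f\,m)$. Integrals are taken with respect to $m$. For a function $\rho$ on $W$, its \emph{descendants at time $n$} are the functions
\[
\rho_V=\frac{\rho}{|(T^n)'|}\circ(T^n|_V)^{-1}\quad\text{on }T^nV,\qquad V\in W/\xi_n,
\]
extended by zero. Their sum is $\cL^n\rho$.

\subsection{Regular densities}

\begin{lemma}\label{lem:regular}
Assume \textup{(H2)}, and let $\rho$ be $a$-regular on $W$.
\begin{itemize}
\item[(i)] $e^{-a}|W|\sup\rho\le\int\rho\le e^a\inf_W\rho$.
\item[(ii)] If $0\le c\le\frac12\inf_W\rho$, then $\rho-c\one_W$ is $2a$-regular on $W$. A convergent sum of $a$-regular functions on $W$ is $a$-regular.
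\item[(iii)] For $V\in W/\xi_n$, we have $\sup_V|(T^n)'|\le e^B\inf_V|(T^n)'|$, and $\rho_V$ is $\big(a\gamma^n+B(1-\gamma^n)\big)$-regular on $T^nV$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $\sup\rho\le e^a\inf_W\rho$ and $|W|\le1$. For (ii), the derivative of $t\mapsto\log(e^t-c)$ lies in $[1,2]$ where $e^t\ge2c$, and the inequality $\rho(x)\le e^{a\gamma^{s(x,y)}}\rho(y)$ is preserved by sums.

For (iii), let $x,y\in V$ and $s=s(T^nx,T^ny)$. Then $s(T^jx,T^jy)=s+n-j$ for $0\le j\le n$. So the values of $\log\rho$ at $x$ and $y$ differ by at most $a\gamma^{s+n}$, and those of $\log|(T^n)'|$ by at most $C_J\sum_{j<n}\gamma^{s+n-j}=B(1-\gamma^n)\gamma^s$.
\end{proof}

\begin{definition}
A \emph{piece} is a function $\rho$ that is $2A$-regular on some interval $W$. Its \emph{weight} is
\[
w(\rho)=|W|^{1-q}\sup\rho .
\]
\end{definition}

The restriction of a piece to a subinterval is a piece of no greater weight. Since $B\le A/2$, descendants of a piece are pieces, and those at time $n$ are even $A$-regular once $\gamma^n\le1/4$.

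\subsection{Growth lemma}

\begin{lemma}\label{lem:growth}
Assume \Hs{} and \textup{(H2)}. There is $C_0\ge1$ such that for every piece $\rho$ on $W$ and every multiple $n$ of $p$,
\[
\sum_{V\in W/\xi_n}w(\rho_V)\le\theta^{n/p}w(\rho)+C_0\int\rho .
\]
\end{lemma}

\begin{proof}
For $n=p$ the left side is at most $|W|^{1-q}\sigma_p^*(W)\sup\rho$. If $|W|<\delta$, this is at most $\theta w(\rho)$. Otherwise cut $W$ into $k=\lfloor1/\delta\rfloor+1$ equal intervals $W_i$. Subadditivity of $t^{1-q}$ and Lemma~\ref{lem:regular}(iii) give
\[
|W|^{1-q}\sigma_p^*(W)\le e^B\sum_i|W_i|^{1-q}\sigma_p^*(W_i)\le ke^B,
\]
while $\sup\rho\le e^{2A}\delta^{-1}\int\rho$. In both cases the left side is at most $\theta w(\rho)+C\int\rho$, with $C=ke^{B+2A}/\delta$. Apply this to each descendant in turn. The total integral is preserved, so induction gives the claim with $C_0=C/(1-\theta)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:coupling}}\label{sec:coupling}

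Put $u=\one_U/|U|$ and $K=\max\{12C_0,\ e^AC_{\mathbf p},\ |U|^{-q}\}$. Let $\cK$ be the set of probability densities that can be written as a countable sum of pieces of total weight at most $K$. By Lemma~\ref{lem:regular}(i), the density of a standard family $\cG$ is a sum of pieces of total weight at most $e^A\cZ(\cG)$. So $\cK$ contains the density of every proper standard family.

\subsection{One subtraction}

\begin{proposition}\label{prop:key}
There are $N\ge1$ and $\Theta\in(0,\frac12]$ such that each $f\in\cK$ satisfies
\[
\cL^Nf=\Theta u+(1-\Theta)f_1\quad\text{for some }f_1\in\cK.
\]
\end{proposition}

\begin{proof}
Let $\eta=(2K)^{-1/q}$, and divide $M$ into finitely many intervals $I_j$ of length at most $\eta/2$. By (H3) there is a multiple $N$ of $p$ such that $\gamma^N\le1/4$, $\theta^{N/p}\le1/12$, and for each $j$ some $V_j\in I_j/\xi_N$ has $T^NV_j\supset U$. Set
\[
J=\max_j\sup_{V_j}|(T^N)'|<\infty,\qquad c=\frac{e^{-2A}}{4J},\qquad\Theta=c|U|.
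\]

Write $f=\sum_i\rho_i$, with pieces $\rho_i$ on $W_i$ of total weight at most $K$. Their descendants at time $N$ are $A$-regular and sum to $\cL^Nf$. By Lemma~\ref{lem:growth} their total weight is at most $K/12+C_0\le K/6$. Take those descendants whose intervals contain $U$, restrict them to $U$, and call the sum $g$.

We claim that $g\ge2c$ on $U$. Since $\int\rho_i\le|W_i|^qw(\rho_i)$, the pieces with $|W_i|<\eta$ have total integral at most $\eta^qK=1/2$. Every other $W_i$ contains some $I_j$, so $V_j$ lies in some $V\in W_i/\xi_N$. Then $T^NV\supset U$, and on $U$ we have
\[
(\rho_i)_V\ge J^{-1}\inf_{W_i}\rho_i\ge J^{-1}e^{-2A}\int\rho_i .
\]
Summing over these $i$ proves the claim. As $\int g\le1$, it follows that $\Theta\le1/2$.

By Lemma~\ref{lem:regular}(ii), $g$ is $A$-regular on $U$ and $g-c\one_U$ is a piece. Its weight is at most $w(g)\le K/6$. The function $\cL^Nf-g$ consists of the unused descendants and of at most two restrictions of each used one, so these pieces have total weight at most $K/3$. Hence
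\[
\cL^Nf-\Theta u=(\cL^Nf-g)+(g-c\one_U)
\]
is a sum of pieces of total weight at most $K/2\le(1-\Theta)K$. Its integral is $1-\Theta$, and division by $1-\Theta$ gives $f_1$.
\end{proof}

\subsection{The coupling}

Let $f_0\in\cK$ be the density of $\nu_\cG$. Proposition~\ref{prop:key} gives $f_k\in\cK$ with
\begin{equation}\label{eq:iterate}
\cL^Nf_{k-1}=\Theta u+(1-\Theta)f_k\qquad(k\ge1).
\end{equation}
Let $\chi_k=\Theta u/\cL^Nf_{k-1}\in[0,1]$, with $0/0=0$, and define
\[
g_k=f_0\prod_{j=1}^k\big(1-\chi_j\circ T^{jN}\big),\qquad\nu_{kN}=(g_{k-1}-g_k)\,m\ge0.
\]
Put $\nu_n=0$ for all other $n$. The identity $\cL^n(g\cdot\chi\circ T^n)=\chi\,\cL^ng$ and induction on $k$ give
\[
\cL^{kN}g_k=(1-\Theta)^kf_k,\qquad\cL^{kN}(g_{k-1}-g_k)=\Theta(1-\Theta)^{k-1}u.
\]
The second equation is statement (1). The first gives $\int g_k=(1-\Theta)^k\to0$, so $\nu_\cG=\sum_n\nu_n$ and statement (2) holds. \qed

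\section{Proof of Theorem~\ref{thm:acip}}\label{sec:acip}

For $f,\tilde f\in\cK$, equation \eqref{eq:iterate} gives $\cL^{kN}(f-\tilde f)=(1-\Theta)^k(f_k-\tilde f_k)$. Since $\cL$ does not increase the $L^1$ norm,
\begin{equation}\label{eq:equi}
\|\cL^nf-\cL^n\tilde f\|_1\le2(1-\Theta)^{\lfloor n/N\rfloor}.
\end{equation}
Let $(u_k)$ be the sequence \eqref{eq:iterate} starting from $u_0=u\in\cK$, and put
\[
h=\sum_{k\ge0}\Theta(1-\Theta)^ku_k .
\]
Then $h\in\cK$, as a countable convex combination, and $\cL^Nh=h$ by \eqref{eq:iterate}.

Let $f$ be a sum of pieces of total weight $z<\infty$. If $\int f=1$, then $z\ge1$, both $1$ and $\tilde f=(f+z-1)/z$ lie in $\cK$, and $f-h=z(\tilde f-h)-(z-1)(1-h)$. By \eqref{eq:equi}, and by homogeneity when $\int f\ne1$,
\begin{equation}\label{eq:rate}
\Big\|\cL^n\Big(f-h\int f\Big)\Big\|_1\le4z(1-\Theta)^{\lfloor n/N\rfloor}.
\end{equation}
Indicators of intervals are pieces and span a dense subspace of $L^1$. Thus $\cL^{kN}f\to h\int f$ for all $f\in L^1$. Taking $f=\cL h$ shows that $\cL h=h$, and taking any invariant density shows uniqueness. Now (1) follows from \eqref{eq:rate} and \eqref{eq:equi}. Part (2) holds because $h\in\cK$ and $\|\rho\|_W\le(1+2A)\sup\rho$ for a piece $\rho$ on $W$.

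For (3), use $h=\cL^Nh$ to write $h=\sum_\beta h_\beta$, with $h_\beta$ $A$-regular on an interval $V_\beta$ and $\sum_\beta w(h_\beta)\le K$. Let $b_\alpha=\|\varphi_\alpha\|_{W_\alpha}$, which we may assume positive. On $W_\alpha$, the function $\varphi_\alpha$ is the difference of $\varphi_\alpha+2b_\alpha$ and $2b_\alpha$. Both are $1$-regular and at most $3b_\alpha$. The product of either with $h_\beta$ is a piece on $W_\alpha\cap V_\beta$, whose weight \emph{at scale $q-t$} is at most $3b_\alpha|W_\alpha|^tw(h_\beta)$.

So $\varphi h$ is a difference of two sums of pieces, each of total weight at most $3K\|\varphi\|_{(t)}$ at scale $q-t$. By Theorem~\ref{thm:compare}(d), proved independently below, \eqref{eq:rate} holds at that scale with other values of $N,\Theta$. The density $h$ is the same, by uniqueness. The left side in (3) is at most $\|\cL^n(\varphi h)-h\int\varphi h\|_1\|\psi\|_\infty$, and the result follows. \qed

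\section{Examples and Remarks}\label{sec:examples}

\subsection{Proof of Theorem~\ref{thm:compare}}

By the mean value theorem and Lemma~\ref{lem:regular}(iii),
\begin{equation}\label{eq:compare}
\sigma_n(W)\le\sigma_n^*(W)\le e^B\sigma_n(W).
\end{equation}
So \Hs{} holds as soon as $\sigma_n(W)\le\frac12e^{-B}$ for some $n$ and all short $W$. This proves (c). Conversely, under \Hs, Lemma~\ref{lem:growth} with $\rho=\one_W$ gives $\sigma_n^*(W)\le\theta^{n/p}+C_0|W|^q$ for multiples $n$ of $p$, which implies \eqref{eq:theirs}. Part (d) follows from this bound and Jensen's inequality: $\sigma_n$ at scale $q$ is at most the $(q/q')$-th power of $\sigma_n$ at a scale $q'>q$.

In case (a), the factor $e^B$ in \eqref{eq:compare} can be replaced, for $n=1$ and short $W$, by a number arbitrarily close to $1$. So \Hs{} holds with $p=1$.

Case (b) uses a truncation as in Rychlik \cite{R}. Applying (H1) to short intervals inside one branch gives $|T'|\ge\Lambda$ for some $\Lambda>1$. For each $n$,
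\[
\sum_{V\in\xi_n}\sup_V\frac1{|(T^n)'|}\le\Big(\sum_{V\in\xi_1}\sup_V\frac1{|T'|}\Big)^n<\infty .
\]
Choose finitely many elements of $\xi_n$ so that the others contribute at most $\Lambda^{-n}$ to the sum on the left. A sufficiently short $W$ meets at most two of the chosen elements. By Jensen's inequality,
\[
\sigma_n(W)\le\Big(\sum_{V\in W/\xi_n}\frac{|V|}{|T^nV|}\Big)^q\le(3\Lambda^{-n})^q,
\]
which is below $\frac12e^{-B}$ for large $n$.

Finally, suppose (H1) holds at scale $1$, and cut $M$ into finitely many intervals shorter than $\delta$. All but finitely many branches lie inside one of them, so $\sum_{V\in\xi_1}|V|/|TV|<\infty$. Lemma~\ref{lem:regular}(iii) then gives the summability in (b). \qed

\subsection{Proof of Theorem~\ref{thm:counter}}

The map is a nonlinear relative of the piecewise affine maps studied by Bruin and Todd \cite{BT}. Each branch has a long image, and (H1) rewards this. Nearly all of that image, however, comes from a tiny part of the branch, while the rest of the branch moves towards $0$.

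Since (H1) passes to smaller scales, we may assume $q\ge1/2$. Let $\eps=2^{-10}$, choose an integer $H\ge3$ with
\begin{equation}\label{eq:H}
(\eps/H)^q\sum_{j\ge0}(1+\eps)^{-j(1-q)}\le\tfrac14,
\end{equation}
and put $r=16H$. The letter $b$ ranges over the numbers $(1+\eps)^{-k}$, $k\ge1$. The branches are $W_b=(b,(1+\eps)b]$. With $H_b=\min\{H,1/b\}$, define $T(0)=0$ and
\[
T(x)=b\Big(\frac t{16}+\big(H_b-\tfrac1{16}\big)t^r\Big),\qquad t=\frac{x-b}{\eps b},\quad x\in W_b .
\]
Then $T$ is convex on $W_b$, maps it onto $(0,\min\{Hb,1\}]$, and satisfies
\begin{equation}\label{eq:derivative}
T'(x)=\eps^{-1}\Big(\frac1{16}+r\big(H_b-\tfrac1{16}\big)t^{r-1}\Big)\ge64 .
\end{equation}

\paragraph{Verification of (H1).}
Let $|W|<\eps/H$. The term of $\sigma_1(W)$ belonging to $V$ is $(|V|/|W|)^{1-q}(|V|/|TV|)^q$. At most two of the $V$ are not whole branches, and each of these contributes at most $64^{-q}\le1/8$. A whole branch $W_b\subset W$ has $b<1/H$, and hence $|W_b|/|TW_b|=\eps/H$. The lengths of these branches are at most $|W|$ and form a geometric progression, so by \eqref{eq:H} they contribute at most $1/4$. Thus $\sigma_1(W)\le1/2$.

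\paragraph{Verification of (H2).}
By convexity, $T(x)\le(x-b)T'(x)\le\eps xT'(x)$ on $W_b$. So each branch expands the metric $|\log x-\log y|$ by a factor of at least $1/\eps$. Branches have diameter at most $\eps$ in this metric, so elements of $\xi_n$ have diameter at most $\eps^n$. By \eqref{eq:derivative}, the derivative of $\log T'$ with respect to $t$ lies between $0$ and $16Hr^2=r^3$. For $x,y\in W_b$ we obtain
\[
|\log T'(x)-\log T'(y)|\le r^3\frac{|x-y|}{\eps b}\le\frac{2r^3}\eps|\log x-\log y|\le\frac{2r^3}{\eps^2}\,\eps^{s(x,y)} .
\]

\paragraph{Verification of (H3).}
Since $T'\ge64$, some component of an iterate of any interval $W$ has one of the points $b$ in its interior. A component of the next iterate then contains an interval $(0,c)$. Any interval $(0,c)$ with $c\le1$ contains a branch $W_b$ with $b\ge c/(1+\eps)^2$, and the image of that branch contains $(0,\min\{2c,1\})$. Therefore, for all large $n$, a component of $T^nW$ contains $U=(0,1)$.

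\paragraph{Almost every orbit tends to $0$.}
Let $\phi(x)=x^{-2}$. We claim that $\cL\phi\le\frac34\phi$. A point $y$ has a preimage $x\in W_b$ only if $b\ge y/H$, and then $\phi(x)\le b^{-2}$. If $b<8y$, then
\[
\big(H_b-\tfrac1{16}\big)t^{r-1}\ge\big(H_b-\tfrac1{16}\big)t^{r}=\frac yb-\frac t{16}\ge\frac y{2b},
\]
so $T'(x)\ge ry/(2\eps b)$ by \eqref{eq:derivative}. If $b\ge8y$, we use $T'\ge64$ and $b^{-2}\le1/(8yb)$. Since $\sum_{b\ge\beta}1/b\le2/(\eps\beta)$ for every $\beta>0$,
\[
\cL\phi(y)\le\frac1{512y}\sum_{b\ge8y}\frac1b+\frac{2\eps}{ry}\sum_{b\ge y/H}\frac1b
\le\frac1{2048\,\eps y^2}+\frac{4H}{ry^2}=\frac3{4y^2}.
\]
This proves the claim. As $1\le\phi$, for each $c\in(0,1)$ we get
\begin{equation}\label{eq:escape}
m\{x:T^nx>c\}=\int_c^1\cL^n1\le(3/4)^n/c .
\end{equation}
By the Borel--Cantelli lemma, $T^nx\to0$ almost everywhere. An absolutely continuous invariant probability measure would thus be concentrated at $0$, which is impossible.

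\paragraph{Failure of coupling.}
The pair $(M,m)$ is a proper standard family, and $m_U=m$. Suppose that $m=\sum_{n\ge1}\nu_n$ with $\nu_n\ge0$ and $T^n_*\nu_n=c_nm$. Then $\sum_nc_n=1$. Let $G_j$ be the set of $x$ such that $T^ix>1/2$ for some $i\ge j$. For $j,n\ge1$ we have $G_j\supset T^{-n}G_{j-1}$, so
\[
m(G_j)\ge\sum_n\nu_n(T^{-n}G_{j-1})=m(G_{j-1}).
\]
Hence $m(G_j)\ge m(G_0)\ge1/2$ for all $j$, whereas $m(G_j)\to0$ by \eqref{eq:escape}. \qed

\begin{remark}
The step that fails in \cite{CZZ} is the induction in the proof of Lemma~3.5. The inductive hypothesis concerns pairs carrying Lebesgue measure, but it is needed for the pairs $(TV,T_*m_V)$, which are of that kind only when $T|_V$ is affine. Assumption (H2) bounds the distortion on $V$, but does not make it small when $V$ is short. A fixed factor can therefore be lost at every iteration, and in the map above this loss reverses the drift. The supremum in $\sigma^*_p$ accounts for that factor.
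\end{remark}

\end{document}
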